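\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Balanced Up-Down Walk Is Irreducible on Rectangular Grids\\ for Any Number of Districts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Balanced Up-Down (BUD) walk is a Markov chain on the spanning trees of a graph that can be cut into $k$ districts of equal size. It is designed for sampling redistricting plans, and its stationary distribution is unique only if it is irreducible. Akitaya, Cannon, Herschlag, Schoenbach, Tapp, and Tucker-Foltz proved irreducibility for two districts on simple grid graphs, and for districts of size three on rectangles. They asked about other values of $k$.

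We prove that under exact balance the BUD walk is irreducible on every rectangular grid, for every $k$. The same holds for any population tolerance that forces districts to have at least four vertices. The proof uses only moves in which a cycle of districts passes along one vertex each. We also show that the theorem does not extend to all simply connected grid subgraphs. It fails there for every $k\ge2$, which settles a second question left open by the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A districting plan can be modeled as a partition of a graph into $k$ connected pieces of nearly equal population. To judge whether a plan is gerrymandered, one often compares it with an ensemble of plans produced by a Markov chain. The first thing to ask of such a chain is that it be \emph{irreducible}, meaning that it can reach every state from every other. Otherwise the ensemble depends on the starting plan, however long the chain runs. This property has been hard to establish even on a rectangular grid with unit populations.

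\subsection{Existing irreducibility results}

Most previous work concerns ReCom~\cite{DDS}, which repeatedly merges two districts and splits them again. On Hamiltonian graphs, ReCom is irreducible if districts may have any size up to twice the ideal~\cite{AKKST}. If sizes may deviate by only one vertex, it is irreducible for $k=3$ on triangles in the triangular lattice~\cite{Cannon} and on rectangular grids~\cite{ADG}. Under exact balance, positive results are known in special cases. These include domino tilings of simply connected regions~\cite{Thurston}, dimer tilings of large triangles, and three districts on a grid with three rows~\cite{EJV}. In general, exactly balanced ReCom is reducible on rectangles: Tucker-Foltz~\cite{TF} found tilings with tiles of size $3$, $4$, $5$, and $6$ that admit no move at all.

\subsection{The BUD walk}

The Balanced Up-Down walk was suggested in~\cite{DHM} and developed by Akitaya, Cannon, Herschlag, Schoenbach, Tapp, and Tucker-Foltz~\cite{BUD}. It exchanges one edge of a spanning tree at a time, subject to the tree remaining splittable into $k$ balanced districts. One exchange can alter many districts, so the walk can leave configurations that trap ReCom.

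Two irreducibility theorems are proved in~\cite{BUD}, both under exact balance. The first treats $k=2$ on \emph{simple grid graphs}, the grid regions bounded by a simple cycle. The second is computer-assisted and treats $k=n/3$ on rectangles with $n$ vertices. That paper raises the problem of larger $k$, and it leaves open whether the walk can be reducible on a simply connected grid subgraph. We know of no later progress on either question.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, is that the exactly balanced BUD walk is irreducible on all rectangular grids for all $k$. There is no condition on the side lengths or the district size. The theorem also covers every positive tolerance under which districts have at least four vertices. We rely on~\cite{BUD} for districts of size exactly three; every other case is proved here by hand.

Section~\ref{sec:moves} isolates the simple BUD moves that we use, and Sections~\ref{sub:orient}--\ref{sub:straighten} contain the proof. It also shows that, for districts of size at least four, any two exactly balanced plans on a rectangle are joined by single-vertex reassignments during which sizes deviate by at most one (Corollary~\ref{cor:flip}). In Section~\ref{sub:negative} we give, for each $k\ge2$, a simply connected grid subgraph on which the walk is reducible.

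Two questions remain open. Our counterexamples have cut vertices, and we do not settle $k\ge3$ on arbitrary simple grid graphs. Our argument is also recursive and gives no polynomial bound on the diameter of the state space, whereas the bounds in the two cases of~\cite{BUD} are linear.

\section{Technical overview and proof preview}\label{sec:overview}

\subsection{Preliminaries}

Throughout, $G$ is an induced subgraph of $\Z^2$ with vertex set $V$, and $n=|V|$. We call the vertices \emph{cells}, and each has population one. A \emph{partition} of a set of cells always has connected parts, and the parts of a partition of $V$ are \emph{districts}. We write $S-v$ for $S\setminus\{v\}$.

A spanning tree \emph{respects} a partition if its restriction to each district is connected.

\begin{definition}[\cite{BUD}]
Let $B_k^\eps(G)$ be the set of spanning trees of $G$ that respect some partition into $k$ districts with sizes in $[n/k-\eps/2,\,n/k+\eps/2]$. A step of the \emph{BUD walk} adds a uniformly random non-tree edge. It then deletes an edge of the resulting cycle, chosen uniformly among those whose deletion leaves a tree in $B_k^\eps(G)$.
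\end{definition}

The walk is therefore irreducible exactly when $B_k^\eps(G)$ is connected under exchanges of one edge.

\subsection{Irreducibility}

We straighten the districts one at a time into consecutive intervals of a fixed tour of the grid. Arcs of a Hamiltonian cycle play the same role in~\cite{AKKST}, but there the districts are free to change size. Under exact balance, a district that gives up a misplaced cell must receive another one in the same move. It hands the cell to a neighbor, which hands a different cell to a third district, and so on. We call this a \emph{relay}, and the problem is to control where it ends.

Relays are obstructed by cut vertices of districts. To release a cut vertex, we first drain away the branch hanging from it, using further relays. This idea goes back to Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem~\cite{Gyori,HT}. That proof needs a $k$-connected graph, so it does not apply to the grid.

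In place of high connectivity we use an orientation. Direct the rows east, and the columns alternately up and down. Deleting a cell on the edge of a simply connected region then creates at most one new source or sink in each remaining component. If we drain the branch at that one cell last, an induction on the region shows that some relay ends at a source or sink.

With this orientation the source and sink of a rectangle are far apart, and a relay that ends at the wrong one is useless. We therefore reverse the bottom row, and in odd-by-odd grids treat the left column similarly, so that every source and sink lies next to the straightened districts. This introduces one exceptional local configuration, which is resolved inside a $2\times2$ square using the fact that districts have at least four cells.

\section{BUD moves on partitions}\label{sec:moves}

\begin{definition}
Let $P_1,\dots,P_\ell$ be distinct parts of a partition, with $\ell\ge2$ and indices taken modulo $\ell$. Suppose that $h_i\in P_i$, that $P_i-h_i$ is nonempty and connected, and that $h_i$ is adjacent to $P_{i+1}-h_{i+1}$, for every $i$. Moving each $h_i$ to $P_{i+1}$ is called a \emph{rotation}.
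\end{definition}

A rotation preserves the size and connectivity of every part, and its inverse is a rotation. For equal sizes, the next lemma is contained in~\cite[Section~3.2]{BUD}. The same argument works for any sizes.

\begin{lemma}\label{lem:lift}
Suppose that $\mP$ and $\mP'$ are equal or differ by a rotation. Then any tree respecting $\mP$ can be turned into any tree respecting $\mP'$ by edge exchanges, through trees that respect $\mP$ or $\mP'$.
\end{lemma}

\begin{proof}
A tree respecting $\mP$ consists of a spanning tree of each district and a spanning tree of the quotient multigraph. Each of these can be changed arbitrarily by exchanges. It therefore suffices to find one pair of trees, respecting $\mP$ and $\mP'$, that differ by an exchange.

Take a spanning tree of each $P_i-h_i$, an edge $\alpha_i$ from $h_i$ to $P_i-h_i$, and an edge $\beta_i$ from $h_i$ to $P_{i+1}-h_{i+1}$. Add spanning trees of the other districts, and then just enough edges to obtain a connected graph $U$. This graph has a unique cycle, which contains $\alpha_1$ and $\beta_1$. The tree $U-\beta_1$ respects $\mP$, and the tree $U-\alpha_1$ respects $\mP'$.
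\end{proof}

\begin{definition}
A \emph{relay from a part $R$} is a sequence of cells $h_0,\dots,h_r$, with $r\ge0$, lying in distinct parts $R=P_0,\dots,P_r$. We require that each $P_i-h_i$ is connected or empty, and that $h_{i-1}$ is adjacent to $P_i-h_i$ for $1\le i\le r$. The relay \emph{ends} at $h_r$. A relay or rotation \emph{fixes} a set $X$ if none of its cells $h_i$ lies in $X$.
\end{definition}

Suppose that a relay ends at a cell $h_r$ adjacent to $R-h_0$. If $r\ge1$, then the relay is a rotation, and to \emph{close} it means to perform this rotation. If $r=0$, closing it means doing nothing. In both cases $h_r\in R$ afterward.

We will often find moves for a piece of a district and apply them to the whole district. This is valid whenever the rest of the district is attached to the piece at cells that the moves fix.

\section{Irreducibility of BUD}\label{sec:irred}

\begin{theorem}\label{thm:main}
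Let $G$ be a rectangular grid with $n$ vertices, and let $k\ge2$. If $k$ divides $n$, then the BUD walk is irreducible on $B_k^0(G)$. It is also irreducible on $B_k^\eps(G)$ whenever this set is nonempty and $n/k-\eps/2>3$.
\end{theorem}

We deduce this from a statement about partitions whose districts need not have equal sizes.

\begin{theorem}\label{thm:path}
Every rectangular grid has a Hamiltonian path $H$ with the following property. Any partition into districts of at least four cells each can be transformed by rotations into a partition into subpaths of $H$.
\end{theorem}

\subsection{Orienting the grid}\label{sub:orient}

We may assume that both sides of $G$ have at least two cells. After transposing if necessary, there is an even $m\ge2$ such that either
\begin{align*}
V&=\{1,\dots,m\}\times\{0,\dots,q\}\quad\text{with $q\ge1$} &&\text{(the \emph{even case}), or}\\
V&=\{0,\dots,m\}\times\{0,\dots,q\}\quad\text{with $q\ge2$ even} &&\text{(the \emph{odd case}).}
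\end{align*}
The cell $(i,j)$ lies in column $i$ and row $j$. Let $o$ be the bottom-left corner. The \emph{rim} consists of the cells with a zero coordinate, and the \emph{core} consists of all other cells. We orient $G$ as follows.
\begin{itemize}[itemsep=0pt]
\item Within the core, rows point east, odd columns point up, and even columns point down.
\item Edges between the core and the rim point into the rim.
\item Edges within the rim point toward $o$.
\end{itemize}
The two \emph{ports} of a cell are its set of in-neighbors and its set of out-neighbors. A cell $v\in\Omega$ is \emph{extreme in $\Omega$} if one of its ports is disjoint from $\Omega$. In particular, a cell with at most one neighbor in $\Omega$ is extreme.

A \emph{region} is a nonempty connected set $\Omega\subseteq V-o$ such that $\Z^2\setminus\Omega$ is connected. If we delete from a region some connected sets, each adjacent to its complement, then every remaining component is a region. An \emph{entrance} of $\Omega$ is a pair $(p,x)$ of adjacent cells of $G$ with $p\notin\Omega$ and $x\in\Omega$. The orientation of the edge $px$ is irrelevant here.

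The \emph{ring} of $x$ is the cycle of eight lattice points around $x$, which we denote by $\dir N,\dir{NE},\dots,\dir{NW}$.

\begin{lemma}\label{lem:ring}
Let $x$ be a cell of a region $\Omega$. If two neighbors of $x$ lie in the same component of $\Omega-x$, then one of the two arcs of the ring joining them lies in $\Omega$.
\end{lemma}

\begin{proof}
A path between the two neighbors in $\Omega-x$ forms a simple cycle with $x$. Since $\Z^2\setminus\Omega$ is connected and infinite, every lattice point inside this cycle belongs to $\Omega$. The unit squares at $x$ on the inner side of the cycle supply the arc.
\end{proof}

The exceptional configurations lie along the rim. For each even $i$ with $2\le i\le m-2$, a \emph{window} assigns the following names to lattice points:
\[
\begin{array}{c|cccc}
\text{row }2& g&f&e&\\
\text{row }1& s&z&y&y^+\\
\text{row }0& b''&b'&b&b^+\\ \hline
\text{column}& i-1&i&i+1&i+2
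\end{array}
\]
In the odd case there is also a window for every $i$ with $2\le i\le q-1$, given by the same table with rows and columns interchanged. In both kinds of window, ignoring points outside $G$, we have
\begin{equation}\label{eq:window}
s\to z,g,b'';\qquad z\to y,b';\qquad y\to b,e,y^+;\qquad b\to b'\to b''.
\end{equation}

Given a region $\Omega$ containing $x$, we say that $v$ \emph{depends on} $x$ if $v$ is extreme in $\Omega-x$ but not in $\Omega$.

\begin{lemma}\label{lem:local}
Let $(p,x)$ be an entrance of $\Omega$. Suppose that two cells in the same component of $\Omega-x$ depend on $x$. Then there is a window in which $(p,x)=(y,z)$, $b\notin\Omega$, and one of the two cells is $b'$.
\end{lemma}

\begin{proof}
If $v$ depends on $x$, then $x$ is the only cell of $\Omega$ in one of the ports of $v$. The table lists points of the ring of $x$ that must then lie outside $\Omega$. Each listed point is in the same port of $v$ as $x$, is outside $G$, or equals $o$.
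\begin{center}
\begin{tabular}{l|cccc}
Position of $x$ & $v=\dir N$ & $v=\dir E$ & $v=\dir S$ & $v=\dir W$\\ \hline
row $1$, even column & $\dir{NE}$ & none & $\dir{SE}$ & $\dir{NW},\dir{SW}$\\
core, column $1$, odd case & none & $\dir{NE}$ & $\dir{SE},\dir{SW}$ & $\dir{NW}$\\
row $0$, or any other core cell in an even column & $\dir{NE}$ & $\dir{SE}$ & $\dir{SW}$ & $\dir{NW}$\\
column $0$, or any other core cell in an odd column & $\dir{NW}$ & $\dir{NE}$ & $\dir{SE}$ & $\dir{SW}$
\end{tabular}
\end{center}
By Lemma~\ref{lem:ring}, the two dependent cells are the ends of an arc of the ring that lies in $\Omega$. This arc cannot contain all four neighbors of $x$, because $p\notin\Omega$.

In the third line of the table, the clockwise successor of each dependent cell is outside $\Omega$, so no such arc exists. The fourth line is excluded in the same way, counterclockwise.

In the first line, the only possible arc runs from $\dir N$ to $\dir S$ through $\dir W$. Hence $p=\dir E$ and $\dir{SE}\notin\Omega$, which is the claim for the window on row $0$ with $z=x$. In the second line, the only possible arc runs from $\dir E$ to $\dir W$ through $\dir S$. Hence $p=\dir N$ and $\dir{NW}\notin\Omega$. Also $\dir{SW}\ne o$, so $x$ is above row $1$. This is the claim for the window on column $0$ with $z=x$.
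\end{proof}

\subsection{Routing relays}\label{sub:route}

We now specify where a relay is allowed to end. The third condition below accounts for the exception in Lemma~\ref{lem:local}.

\begin{definition}
Let $(p,x)$ be an entrance of $\Omega$. A cell $v\in\Omega$ is an \emph{exit of $(\Omega,p,x)$} if one of the following holds.
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item $v\ne x$, and $v$ is extreme in $\Omega$.
\item $\Omega=\{v\}$.
\item $v\ne x$, and $v=b'$ in a window for which $b\notin\Omega$ and either $y\in\Omega$ or $(p,x)=(y,z)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:relay}
Let $(p,x)$ be an entrance of a region $\Omega$. Consider a partition of $\Omega$ in which the part $R$ containing $x$ has any size and all other parts have at least four cells. After some rotations fixing $x$, there is a relay from $R$ that ends at an exit of $(\Omega,p,x)$. Unless $R=\{x\}$, this relay also fixes $x$.
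\end{proposition}

The proof is by induction on $|\Omega|$ and uses two lemmas. The first describes the exits that can appear when a region shrinks.

\begin{lemma}\label{lem:new}
Let $(p,x)$ be an entrance of $\Omega$, and let $D\subseteq\Omega-x$ be a region. Let $c\in D$ have exactly one neighbor $p'$ in $\Omega\setminus D$. Call an exit $v$ of $(D,p',c)$ \emph{new} if it is not an exit of $(\Omega,p,x)$. Then every new exit $v$ differs from $c$, and either
\begin{enumerate}[label=\textup{(N\arabic*)},itemsep=0pt]
\item $v$ is extreme in $D$ but not in $\Omega$, or
\item $v=b'$ in a window for which $b\in\Omega\setminus D$ and either $y\in D$ or $(p',c)=(y,z)$.
\end{enumerate}
In particular, $v$ is adjacent to $\Omega\setminus D$.
\end{lemma}

\begin{proof}
If $D=\{c\}$, then $c$ has only one neighbor in $\Omega$, so it is extreme in $\Omega$ and is not new. A new exit of type (E1) satisfies (N1). For an exit of type (E3), the cell $y$ lies in $D\cup\{p'\}\subseteq\Omega$, so the exit can be new only if $b\in\Omega$.
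\end{proof}

The second lemma drains the branches of a part in a prescribed order.

\begin{lemma}\label{lem:drain}
Let $D$ be a region, and assume Proposition~\ref{prop:relay} for all regions contained in $D$. Let $X\subseteq V\setminus D$ be nonempty and connected. Consider a partition of $X\cup D$ with one part $R\supsetneq X$ and all other parts of size at least four.

Let $\mE$ be a set of cells. Suppose that the cells of $D$ adjacent to $X$ can be listed as $c_1,\dots,c_d$, with respective neighbors $p_1,\dots,p_d\in X$, so that
\[
\text{every exit of }(D,p_i,c_i)\text{ lies in }\mE\cup\{c_{i+1},\dots,c_d\}\qquad(1\le i\le d).
\]
Then, after some rotations fixing $X$, there is a relay from $R$ that fixes $X$ and ends in $\mE$.
\end{lemma}

\begin{proof}
Call the components of $R\setminus X$ \emph{branches}. Each branch contains some $c_j$, and its \emph{index} is the largest such $j$. Let $R_i$ be the branch of least index $i$. Delete the other branches from $D$, and let $D'$ be the remaining component that contains $R_i$. Then $D'$ is a region, and it is partitioned into $R_i$ and parts of size at least four.

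Apply Proposition~\ref{prop:relay} to $(D',p_i,c_i)$. After some rotations fixing $c_i$, we obtain a relay $h_0,\dots,h_r$ from $R_i$ to an exit of $(D',p_i,c_i)$. These rotations are valid for $R$. So is the relay, because $R_i-h_0$ is empty or is connected and contains $c_i$. If $h_r\in\mE$, we are done.

Suppose that $h_r\notin\mE$. An exit of $(D',p_i,c_i)$ that is not adjacent to a deleted branch has the same neighbors in $D'$ as in $D$, so it is an exit of $(D,p_i,c_i)$. Hence $h_r$ is adjacent to a deleted branch or equals $c_j$ for some $j>i$. In both cases we can close the relay.

Now every cell of $R\setminus X$ outside $R_i-h_0$ lies in a branch of index greater than $i$. The set $R_i-h_0$, if nonempty, lies in a branch of index at least $i$. Thus either the least index has increased, or it is still $i$ and its branch has become smaller. This can happen only finitely often, so repeating the procedure yields a relay that ends in $\mE$.
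\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
Let $\mE$ be the set of exits of $(\Omega,p,x)$. If $\Omega=\{x\}$, take the relay consisting of $x$ alone. Otherwise, assume the proposition for all smaller regions. Call the entrance \emph{special} if there is a window with
\[
x=b,\qquad y,z,b'\in\Omega,\qquad e,y^+\notin\Omega.
\]

\medskip\noindent\textbf{Case 1: the entrance is not special.}
Let $D$ be a component of $\Omega-x$, chosen to meet $R$ if $R\ne\{x\}$. Call $v\in D\setminus\mE$ \emph{exposed} if $v$ depends on $x$, or if $v=b'$ in a window with $x=b$ and $y\in\Omega$. Exposed cells are neighbors of $x$. By Lemma~\ref{lem:new}, for each neighbor $c\in D$ of $x$, every new exit of $(D,x,c)$ is exposed and differs from $c$.

We claim that at most one cell is exposed. Suppose that two are. If both depend on $x$, then Lemma~\ref{lem:local} and (E3) put one of them in $\mE$, a contradiction. So one of them is $b'$ in a window with $x=b$ and $y\in\Omega$. The neighbors of $b$ in $G$ are among $b',y,b^+$. Hence $p=b^+$, and the other exposed cell is $y$. Since $y$ is not on the rim, it depends on $b$. By~\eqref{eq:window}, its ports are $\{z\}$ and $\{b,e,y^+\}\cap V$. Thus $z\in\Omega$ and $e,y^+\notin\Omega$, and the entrance is special. This contradiction proves the claim.

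List the neighbors of $x$ in $D$ as $c_1,\dots,c_d$, with the exposed cell last if there is one. If $R\ne\{x\}$, apply Lemma~\ref{lem:drain} with $X=R\setminus D$ and every $p_i=x$. If $R=\{x\}$, apply the induction hypothesis to $(D,x,c_d)$, which has no new exits. The part containing $c_d$ has at least four cells, so the resulting relay fixes $c_d$. Placing $x$ in front of it gives the required relay from $R$.

\medskip\noindent\textbf{Case 2: the entrance is special.}
Here $p=b^+$. The only cells of $\Omega_1=\Omega\setminus\{b,y\}$ adjacent to $\{b,y\}$ are $z$ and $b'$, and these are adjacent to each other. So $\Omega-b$ and $\Omega_1$ are regions. We first record three consequences of Lemma~\ref{lem:new} and~\eqref{eq:window}.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The only possible new exit of $(\Omega-b,b,y)$ is $b'$, and that of $(\Omega-b,b,b')$ is $y$.
\item The only possible new exit of $(\Omega_1,y,z)$ is $b'$, and $(\Omega_1,b,b')$ has none.
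\item Let $D$ be a component of $\Omega_1\setminus\{z,b'\}$. Whenever the entrances are defined, the new exits of $(D,z,s)$ lie in $\{b'',f\}$, those of $(D,b',b'')$ lie in $\{f\}$, and $(D,z,f)$ has none.
\end{enumerate}
Statement (a) and the first half of (b) hold because new exits are adjacent to deleted cells. For the second half of (b), the only candidate is $z$. It is not on the rim, and its port containing $y$ still contains $b'$.

In (c) the candidates are $s$, $b''$, and $f$, which gives the first assertion. If $b''\in D$, then $s$ is not new, because its port containing $z$ also contains $b''$. This gives the second assertion.

For the third, assume $f\in D$ and apply Lemma~\ref{lem:ring} to the cell $z$ of $\Omega_1$. If $s\in D$, then the arc from $f$ to $s$ that avoids $y$ lies in $\Omega_1$. So $g\in D$, and $s$ is not new. If $b''\in D$, then the arc from $f$ to $b'$ that avoids $y$ lies in $\Omega_1$. So $s\in D$, and $b''$ does not satisfy (N1). It does not satisfy (N2) either, since that would require $z\in D$ or the entrance $(z,s)$. This proves (c).

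\smallskip
We now construct the relay. Suppose first that $R\ne\{b\}$. By (a), Lemma~\ref{lem:drain} applies with $X=\{b\}$, the list $y,b'$, and the target set $\mE\cup\{y\}$. If the relay ends in $\mE$, we are done. Otherwise we close it, after which $y\in R$. If $R\supsetneq\{b,y\}$, then (b) allows us to finish by Lemma~\ref{lem:drain} with $X=\{b,y\}$ and the list $z,b'$.

It remains to treat $R=\{b,y\}$ and $R=\{b\}$. Let $P$ be the part containing $z$. When $R=\{b\}$, the cell $y$ belongs to $P$ and its only neighbor in $P$ is $z$. So in both situations $R'=P\setminus\{y\}$ is a connected subset of $\Omega_1$ with at least three cells.

Apply the induction hypothesis to $(\Omega_1,y,z)$. By (b), we get a relay from $R'$ that fixes $z$ and ends in $\mE\cup\{b'\}$. If it does not end in $\mE$, close it, so that $z,b'\in R'$. Since $|R'|\ge3$, some component $D$ of $\Omega_1\setminus\{z,b'\}$ then meets $R'$. By (c), Lemma~\ref{lem:drain} applies with $X=R'\setminus D$ and the list $s,b'',f$, omitting any of these that are not in $D$.

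Either way, after rotations fixing $z$, we have a relay from $R'$ that fixes $z$ and ends in $\mE$. The rotations and the relay are also valid for $P$. If $R=\{b,y\}$, place $y$ in front of the relay; it is adjacent to $z\in P$. If $R=\{b\}$, place $b$ in front; it is adjacent to $y\in P$.
\end{proof}

\subsection{Straightening the districts}\label{sub:straighten}

Let the \emph{trail} be the directed path that starts at $(2,q)$, snakes through the core cells of columns $2,\dots,m$ to $(m,1)$, and then follows row $0$ from $(m,0)$ to $o$. The \emph{tour} is the cyclic ordering of $V$ that begins
\begin{align*}
&o,\ (1,1),(1,2),\dots,(1,q) &&\text{in the even case,}\\
&o,\ (1,1),(0,1),\ \dots,\ (1,q-1),(0,q-1),\ (0,q),(1,q) &&\text{in the odd case,}
\end{align*}
and returns to $o$ along the trail; see Figure~\ref{fig:tour}. In the odd case, the \emph{ladder} consists of the cells of columns $0$ and $1$ above row $0$. In the even case the ladder is empty.

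\begin{figure}[ht]
\centering
$\begin{array}{|c|c|c|c|}\hline
3&4&9&10\\\hline 2&5&8&11\\\hline 1&6&7&12\\\hline o&15&14&13\\\hline
\end{array}$
\qquad\qquad
$\begin{array}{|c|c|c|c|c|}\hline
7&8&9&16&17\\\hline 6&5&10&15&18\\\hline 4&3&11&14&19\\\hline
2&1&12&13&20\\\hline o&24&23&22&21\\\hline
\end{array}$
\caption{The tour in the even case (left) and the odd case (right).}\label{fig:tour}
\end{figure}

An \emph{interval} is a sequence of consecutive cells of the tour. Consecutive cells are adjacent, except for the pairs $(0,j-1),(1,j)$ with $1\le j<q$ in the odd case. Any three consecutive cells form a connected set, so every interval with at least three cells is connected.

Call an interval $J$ \emph{ragged} if we are in the odd case and its last cell is $(1,j)$ with $1\le j<q$. For ragged $J$, let $J^*$ be obtained by replacing that last cell with $(0,j)$. For all other intervals, let $J^*=J$. Then $J^*$ is always connected.

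\begin{lemma}\label{lem:intervals}
Any partition of $V$ into districts of at least four cells each can be transformed by rotations into a partition into intervals.
\end{lemma}

\begin{proof}
Call an interval $I$ \emph{tidy} for a partition if the following hold.
\begin{itemize}[itemsep=0pt]
\item $I$ contains $o$, and no cell of $I$ before $o$ lies in the ladder.
\item $I$ splits into consecutive nonempty intervals $F_1,\dots,F_\ell,J$, with $\ell\ge0$, such that each $F_i$ is a district and $J^*$ is contained in a further district $R$.
\end{itemize}
The interval $\{o\}$ is always tidy. Among all reachable partitions and their tidy intervals, choose one with as many cells before $o$ as possible and, subject to that, as many cells after $o$ as possible. If $I$ is the whole tour, then it is not ragged, so $J=R$ and we are done. Suppose otherwise, and let $u$ be the cell preceding $I$.

We define a connected set $X\subseteq R$, a target cell $w$, and possibly a further cell $a$. Cases (i)--(iii) arise only in the odd case.
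\begin{center}
\begin{tabular}{cl|ccc}
 & Situation & $X$ & $w$ & $a$\\ \hline
(i) & $I$ ends at $(0,j-1)$, $1\le j\le q$ & $J$ & $(0,j)$ & $(1,j)$\\
(ii) & $I$ is ragged, ends at $(1,j)$, and $J^*\ne R$ & $J^*$ & $(1,j)$ & $(0,j+1)$\\
(iii) & $I$ is ragged, ends at $(1,j)$, and $J^*=R$ & $J-(1,j)$ & $(1,j)$ & $(0,j)$\\
(iv) & otherwise & $J$ & the cell after $I$ & none
\end{tabular}
\end{center}
Let $A=F_1\cup\dots\cup F_\ell\cup X$ and $D=V\setminus A$.

\smallskip\noindent\emph{Consequences of maximality.}
No sequence of rotations fixing $A$, including the empty sequence, can result in $w\in R$. In cases (i), (ii), and (iv), we could then lengthen $J$ by one cell. In case (iii) we would have $R=J$, and we could append a new final interval with one cell. Moreover $X\ne R$. This is clear in (ii) and (iii), and in (i) and (iv) we could otherwise append a new final interval.

Next, $|J|\ge2$ in case (i). Suppose instead that $J=\{(0,j-1)\}$. Every neighbor of this cell other than $w$ lies in some $F_i$, except that $u$ is a neighbor when $I=\{o\}$. In that event $u\notin R$ by maximality. So the connectivity of $R$ would force $w\in R$, which is impossible.

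It follows in all cases that $w$ and $a$ are adjacent to $X$. The cell preceding $J$ is also adjacent to $X$, because together with $X$ it forms $K^*$ for an interval $K$.

\smallskip\noindent\emph{The exits of $D$.}
Let $\mE=\{w,u\}$ if $u$ is not in the ladder, and $\mE=\{w\}$ otherwise. In case (iv), the cells of $D$ form a directed path from $w$ to $u$. If $u$ is in the ladder, then $u=w=(1,q)$.

In cases (i)--(iii), we have $\{w,a\}=\{(1,j),(0,j')\}$ with $j'\in\{j,j+1\}$. The set $D$ consists of the cells $(1,j),\dots,(1,q)$, the cells $(0,j'),\dots,(0,q)$, and an initial segment of the trail that is empty or ends at $u$. Column $1$ points up, column $0$ points down, and the edges between them point west. So every ladder cell of $D$ other than $w$ and $a$ has both an in-neighbor and an out-neighbor in $D$. The same holds for every trail cell of $D$ other than $u$.

In all cases, then, $D$ is connected and its extreme cells lie in $\mE\cup\{a\}$. Since $A$ is connected and contains the corner $o$, the set $D$ is a region. A rim edge directed from $A$ into $D$ can only end at $w$, so (E3) contributes no further exits. Hence, for any entrance, all exits of $D$ lie in $\mE\cup\{a\}$. When the entrance is at $a$, they lie in $\mE$.

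\smallskip\noindent\emph{Improving the interval.}
Apply Lemma~\ref{lem:drain}, listing $a$ last if it is defined. After rotations fixing $A$, there is a relay from $R$ that fixes $X$ and ends in $\mE$. If it ends at $w$, closing it puts $w$ in $R$, which we have excluded.

So the relay ends at $u$, and $u$ is not in the ladder. Append the last cells of $F_1,\dots,F_\ell$ in order. The result is still a relay, because each $F_i$ has at least four cells and intervals with at least three cells are connected. It ends at the cell preceding $J$, which is adjacent to $X$. Closing it shifts each $F_i$ back by one step and puts the cell preceding $J$ in $R$. The interval from $u$ to $o$ is now tidy, and it has more cells before $o$ than $I$ does. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We may assume that there are at least two districts and, by Lemma~\ref{lem:intervals}, that each is an interval. Passing the last cell of every district to the next district is a rotation. We can therefore make some district start at any chosen cell. In the even case we choose $o$, and we let $H$ be the tour read from $o$.

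In the odd case we choose $(1,0)$. Read the tour from $(1,0)$, and interchange the consecutive cells $(1,j)$ and $(0,j)$ for each even $j<q$. The result is the Hamiltonian path
\[
H:\quad (0,0),(1,0),(1,1),(0,1),(0,2),(1,2),\dots,(0,q),(1,q),(2,q),\dots,(2,0).
\]
Make these interchanges one at a time. Every intermediate ordering runs through columns $0$ and $1$ row by row, so any three consecutive cells still form a connected set. If the two interchanged cells lie in different districts, then swapping them between those districts is therefore a rotation. In this way the districts remain intervals of the current ordering, and they end as subpaths of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n/k-\eps/2>3$, and let $T\in B_k^\eps(G)$. Choose a partition that witnesses this. Its districts have at least four cells, and rotations preserve their sizes. By Theorem~\ref{thm:path} and Lemma~\ref{lem:lift}, the tree $T$ is connected within $B_k^\eps(G)$ to the tree $H$. Since $H$ does not depend on $T$, the walk is irreducible.

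The remaining cases have $\eps=0$ and $n/k\le3$. If $n/k=1$, there is only one partition. If $n/k=2$, any two partitions are perfect matchings that differ on disjoint alternating cycles, and switching along one such cycle is a rotation. Lemma~\ref{lem:lift} handles both cases. Finally, the triomino theorem of~\cite[Section~4.2]{BUD} states that the BUD walk connects any two spanning trees of a rectangular grid that split into districts of size three.
\end{proof}

\begin{corollary}\label{cor:flip}
Let $t\ge4$. Any two partitions of a rectangular grid into districts of size $t$ are joined by a sequence of single-cell reassignments, throughout which all districts are connected and have size $t-1$, $t$, or $t+1$.
\end{corollary}

\begin{proof}
There is only one partition of $H$ into subpaths of $t$ cells, so by Theorem~\ref{thm:path} the two partitions are joined by rotations. Carry out each rotation by moving $h_1,h_2,\dots,h_\ell$ in this order.
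\end{proof}

\subsection{Negative results: simply connected regions}\label{sub:negative}

The reducible grid subgraph in~\cite{BUD} has holes. The following example shows that holes are not needed.

\begin{theorem}\label{thm:negative}
For every $k\ge2$, there is a simply connected induced subgraph $G_k$ of $\Z^2$ with $10k$ vertices such that the BUD walk is not irreducible on $B_k^0(G_k)$.
\end{theorem}

\begin{proof}
Let $G_k$ consist of the square $\{0,1,2\}^2$ together with four straight arms:
\[
\{(-1,1)\},\qquad\{(3,1),(4,1)\},\qquad\{(1,3),(1,4)\},\qquad\{(1,-j):1\le j\le10k-14\}.
\]
Districts have ten cells. The lowest $10(k-2)$ cells of the long arm form $k-2$ forced districts, and every spanning tree contains that arm. So it suffices to treat $k=2$.

One district $R$ contains the six cells of the long arm, the cell $(1,0)$, and three more cells. Each short arm belongs to the district of the cell at which it is attached. Hence $R$ cannot reach $(2,1)$ or $(1,2)$, and its three additional cells form one of the sets
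\[
\{(0,0),(2,0),(1,1)\},\qquad\{(0,0),(0,1),(-1,1)\},\qquad\{(1,1),(0,1),(-1,1)\}.
\]
The third choice isolates $(0,0)$. The first two give valid partitions $\mP$ and $\mP'$, which are therefore the only ones.

If the walk were irreducible, there would be trees $T$ and $T'$, respecting $\mP$ and $\mP'$, whose union has at most $20$ edges. Delete from each tree its edge between districts. The resulting forests $F$ and $F'$ have $18$ edges each. So $F\cap F'$ has at least $16$ edges, and hence at most four components on the $20$ cells.

However, each component of $F\cap F'$ lies in the intersection of a district of $\mP$ with a district of $\mP'$. All four intersections are nonempty, and one of them is the disconnected set $\{(2,0),(1,1)\}$. So $F\cap F'$ has at least five components, a contradiction.
\end{proof}

\end{document}
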